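\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solid hulls of spaces of analytic functions with respect to arbitrary functionals.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kislyakov's theorem says that every square summable sequence is dominated by the Taylor coefficients of a function in the disc algebra. We prove that the Taylor coefficients can be replaced by any sequence of linear functionals of norm one. No orthogonality, independence or Bessel inequality is needed. Thus Ball's complex plank theorem for Hilbert spaces holds, up to a constant, in the disc algebra. It also holds in $H^\infty$ and in the weighted space $H_v^\infty(\C)$ for every radial weight $v$. We deduce an analytic version of Nazarov's theorem on orthonormal systems and determine spaces of multipliers.
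\end{abstract}

\section{Introduction and first results.}\label{sec1}

This paper determines how large the coefficients of a bounded analytic function can be made when nothing is known about the coefficient functionals except their norms. Let $X$ be the disc algebra $A(\D)$ or the space $H^\infty$. We prove in Theorem \ref{main} that for all $\psi_j\in X^*$, all $c_j\in\C$ and every non-negative sequence $a=(a_j)\in\ell^2$ there is $f\in X$ with
\begin{equation}\label{goal}
\|f\|\le C\|a\|_2\qquad\text{and}\qquad |\psi_j(f)-c_j|\ge a_j\|\psi_j\|\quad\text{for every } j ,
\end{equation}
where $C$ is an absolute constant. Theorem \ref{weighted} gives the same conclusion for all radially weighted spaces $H_v^\infty(\C)$, and shows that $\ell^2$ cannot be enlarged by a single sequence. For example, given any points $z_j$ and any values $c_j$, there is an entire function $f$ with
$$
|f(z)|\le C'\|a\|_2\,e^{|z|}\quad (z\in\C),\qquad |f(z_j)-c_j|\ge a_je^{|z_j|}\quad (j\ge1),
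$$
where $C'$ is absolute. In Theorem \ref{ons} we characterize the orthonormal systems in $H^2$ with respect to which the solid hull of $A(\D)$ is $\ell^2$. Multipliers are treated in Section \ref{sec4}.

The case of Taylor coefficients, with $c_j=0$, is Kislyakov's theorem \cite{Ki}, the analytic form of a theorem of de Leeuw, Kahane and Katznelson \cite{LKK}. It is the deep ingredient in the description of the solid hulls of weighted spaces by Bennett, Stegenga and Timoney \cite{BST} and by Bonet and Taskinen \cite{BT}, whose paper is our starting point; see also \cite{BLT}. Nazarov \cite{N} extended the non-analytic theorem to systems which satisfy Bessel's inequality and have $L^1$ norms bounded below, and Lust-Piquard \cite{LP} found a version for matrices. For arbitrary functionals, Ball's plank theorem \cite{B1} gives \eqref{goal} in every Banach space with $\|a\|_1$ in place of $\|a\|_2$. His complex plank theorem \cite{B2} gives the $\ell^2$ condition, for $c_j=0$ and with $C=1$, in complex Hilbert spaces. These results are surveyed in \cite{V}. Bourgain's theorem that $A(\D)^*$ has cotype 2 \cite{Bo} provides a function for which a weighted average of the numbers $|\psi_j(f)|$ is large. In \eqref{goal} each of them has to be large.

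We borrow three ideas. The first is to maximize a weighted product of the $|\psi_j(f)|$ and use subharmonicity, as in Ortega-Moreno's form \cite{OM} of the proof in \cite{B2}. The second is the method of analytic truncation and extrapolation of Bourgain \cite{Bo} and Kislyakov \cite{Ki2}; Lemmas \ref{trunc} and \ref{control} are variants of their arguments. The third is the scheme of successive penalties in the variational principle of Borwein and Preiss \cite{BP}. That principle relies on a smooth norm, which our spaces lack. We use instead $L^q$ norms with changing measures and growing exponents, and return to the supremum norm by a truncation at each step.

All Banach spaces are complex, and $\|\cdot\|$ is the norm of the space at hand. We write $m$ for normalized Lebesgue measure on the unit circle $\T$ and $t_+=\max(t,0)$. A \emph{probability} on a compact Hausdorff space $K$ is a regular Borel probability measure. A \emph{weight} is a continuous non-increasing function $v:[0,\infty[\,\to\,]0,\infty[$ with $r^nv(r)\to0$ as $r\to\infty$ for all $n$. The space $H_v^\infty(\C)$ consists of the entire functions with $\|f\|_v:=\sup_z v(|z|)|f(z)|<\infty$.

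For a sequence $\Psi=(\psi_j)$ in $X^*$ put $\Psi(X):=\{(\psi_j(f))_j: f\in X\}$. Following \cite{AS}, the \emph{solid hull of $X$ with respect to $\Psi$} is
$$
S_\Psi(X):=\{(a_j)\,:\,\exists f\in X\text{ with }|a_j|\le|\psi_j(f)|\text{ for all }j\}.
$$
We call $\Psi$ \emph{Besselian} if $\Psi(X)\subset\ell^2$. The following standard facts will be used.

\medskip
\noindent\textbf{Facts:} 1. (Jensen) $\int_\T\log|u+\zeta u'|\,dm(\zeta)=\log\max(|u|,|u'|)$ for $u,u'\in\C$.

\noindent 2. In a complex space $L^q$, $2\le q<\infty$,
$$
\int_\T\|u+\zeta x\|_q^2\,dm(\zeta)\le\|u\|_q^2+(q-1)\|x\|_q^2 .
$$
This is the average of the inequality $\|u+x\|_q^2+\|u-x\|_q^2\le2\|u\|_q^2+2(q-1)\|x\|_q^2$; see \cite{BCL}.

\noindent 3. (Pietsch's argument) Let $F_\alpha$ be real continuous functions on $K$ and let $d_\alpha$ be real numbers. Suppose that $\sum t_\alpha d_\alpha\le\max_K\sum t_\alpha F_\alpha$ for all finitely supported families $t_\alpha\ge0$. Then there is a probability $\nu$ with $d_\alpha\le\int F_\alpha\,d\nu$ for all $\alpha$. Indeed, the convex cone generated by the functions $F_\alpha-d_\alpha$ can be separated from the open cone of strictly negative functions.
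\medskip

Our first results are two necessary conditions.

\begin{proposition}\label{first}
Let $\Psi$ be a sequence in the dual of a Banach space $X$.
\begin{itemize}
\item[(i)] If $\Psi$ is Besselian, then $S_\Psi(X)\subset\ell^2$.
\item[(ii)] If $\ell^2\subset S_\Psi(X)$, then $\inf_j\|\psi_j\|>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is immediate. If the infimum in (ii) is zero, choose distinct indices $j_n$ with $\|\psi_{j_n}\|\le n^{-2}$. A sequence with $a_{j_n}=1/n$ cannot belong to $S_\Psi(X)$.
\end{proof}

\begin{remark}
Complex scalars are essential for \eqref{goal}. Let $\alpha,\beta$ be independent functionals on a real Banach space and put $\psi_j=\cos(\pi j/n)\alpha+\sin(\pi j/n)\beta$ for $1\le j\le n$. Their norms are bounded below independently of $n$, but $\min_j|\psi_j(f)|=O(\|f\|/n)$. Hence \eqref{goal} fails for $a_j=n^{-1/2}$ and large $n$.
\end{remark}

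\section{The coefficient problem for $A(\D)$ and $H^\infty$.}\label{sec2}

In this section $X$ is $A(\D)$, $H^\infty$ or a space $C(K)$. We regard it as a closed subspace of $C(K)$ in all cases: $K=\T$ for $A(\D)$, and $K$ is the maximal ideal space of $L^\infty(\T)$ for $H^\infty$. For $h\in X$ and $\rho>0$ put
$$
G(h,\rho):=\{g\in X\,:\,|g|\le\min(|h|,4\rho)\text{ on }K\}.
$$
The next lemma is the only property of $X$ that we need.

\begin{lemma}\label{trunc}
For every probability $\sigma$ on $K$ there is a probability $\tau$ on $K$ such that, for all $h\in X$ and $\rho>0$,
\begin{equation}\label{T}
\inf_{g\in G(h,\rho)}\int|h-g|^4\,d\sigma\le96\int(|h|-\rho)_+^4\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $X=C(K)$ take $\tau=\sigma$ and $g=\rho h/\max(\rho,|h|)$. For the other two spaces we first consider a density $w\ge0$ on $\T$ with $\int w\,dm=1$. A tilde denotes the conjugate function. Put
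$$
\beta_0=\sqrt w,\qquad \beta_{k+1}=|\widetilde{\beta_k}|,\qquad \beta=\sum_{k\ge0}2^{-k}\beta_k .
$$
Then $\beta^2\ge w$, $\|\beta\|_2\le2$ and $|\tilde\beta|\le2\beta$. The function $B=\beta+i\tilde\beta\in H^2$ has positive real part in $\D$, and $0<\beta\le|B|\le\sqrt5\,\beta$ a.e.\ on $\T$.

Given $h\in H^\infty$ and $\rho>0$, define
$$
\gamma=(|h|/\rho-1)_+^2,\qquad U=\beta\gamma+i\widetilde{\beta\gamma},\qquad s=U^{1/2}B^{-1/2},\qquad \phi=\frac1{1+s},
$$
with principal branches ($s=0$ if $\gamma=0$ a.e.). The function $s$ is analytic with $\operatorname{Re}s\ge0$. Thus $\phi\in H^\infty$, $|\phi|\le1/\max(1,|s|)$ and $|1-\phi|\le\min(1,|s|)$. On $\T$ we have $|s|^2\ge\gamma/\sqrt5$, and so $|h|\le\rho+2\rho|s|$. Therefore
\begin{equation}\label{phi}
|\phi|\le1,\qquad|\phi h|\le3\rho .
\end{equation}
Moreover $|h-\phi h|\le(|h|-\rho)_++\rho|s|$, and
$$
\int\rho^4|s|^4w\,dm\le\rho^4\int|U|^2\,dm\le2\int(|h|-\rho)_+^4\beta^2\,dm .
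$$
Since $(x+y)^4\le8(x^4+y^4)$, we obtain
\begin{equation}\label{w}
\int|h-\phi h|^4w\,dm\le24\int(|h|-\rho)_+^4\beta^2\,dm .
\end{equation}

Now fix finitely many $h_i\in X$, $\rho_i>0$ and $t_i\ge0$, and let $M=\max_K\sum t_i(|h_i|-\rho_i)_+^4$. The tuples $(\phi_i)$ in $H^\infty$ such that each $\phi_i$ satisfies \eqref{phi} for $h_i,\rho_i$ form a convex weak$^*$ compact set. The expression $\int\sum t_i|h_i-\phi_ih_i|^4w\,dm$ is convex and weak$^*$ lower semicontinuous in $(\phi_i)$, and it is affine in $w$. By \eqref{w}, its minimum is at most $96M$ for each $w$. The minimax theorem \cite{F} gives one such tuple with
$$
\sum_it_i|h_i-\phi_ih_i|^4\le96M
$$
a.e.\ on $\T$, and then also in $\D$ by subharmonicity.

If $X=H^\infty$, put $g_i=\phi_ih_i\in G(h_i,\rho_i)$. If $X=A(\D)$, put $g_i(z)=\phi_i(rz)h_i(z)$. Since $h_i(rz)\to h_i(z)$ uniformly as $r\to1$, we have $g_i\in G(h_i,\rho_i)$ for $r$ near $1$, and $\sum t_i|h_i-g_i|^4\le96M+o(1)$ uniformly. Let $d(h,\rho)$ be the left-hand side of \eqref{T}. In both cases, integration against $\sigma$ yields $\sum t_id(h_i,\rho_i)\le96M$. Fact 3 provides $\tau$.
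\end{proof}

For the next three lemmas we fix a finite or countable set $J$, functionals $\psi_j\in X^*$ of norm one, numbers $c_j\in\C$, and numbers $\mu_j>0$ with $\sum_{j\in J}\mu_j=1$. We first find a natural scale $b_j$ for each functional.

\begin{lemma}\label{scale}
There are numbers $b_j>0$ and a random vector $Y$ in the unit ball of $X$ such that
\begin{equation}\label{Y}
\E\log|u+t\psi_j(Y)|\ge\log\max(|u|,tb_j)\qquad(u\in\C,\ t>0,\ j\in J)
\end{equation}
and
\begin{equation}\label{Q}
Q(x):=\sum_j\mu_j\Big(\frac{|\psi_j(x)|}{b_j}\Big)^{1/2}\le11\,\|x\|^{1/2}\qquad(x\in X).
\end{equation}
\end{lemma}

\begin{proof}
Split $J$ into finite sets $J_k$, $k\ge0$, with $s_k:=\sum_{j\in J_k}\mu_j\le4^{-k}$; empty sets are ignored. Let $D_k$ be the closure of $\{(\psi_j(x))_{j\in J_k}:\|x\|\le1\}$. It is compact and absolutely convex. Choose $(y_j)_{j\in J_k}\in D_k$ which maximizes $\prod_{j\in J_k}|y_j|^{\mu_j}$. All $y_j$ are non-zero, because $X$ is not a finite union of hyperplanes. The image of the unit ball is a neighbourhood of zero in its finite dimensional span. Hence there is $x_k\in X$ with $\|x_k\|\le2$ and $\psi_j(x_k)=y_j$ for $j\in J_k$.

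Let $\|x\|\le1$, $t>0$ and $u_j=|\psi_j(x)/y_j|$. For $\zeta\in\T$ the vector with coordinates $(y_j+t\zeta\psi_j(x))/(1+t)$ belongs to $D_k$. Maximality and Fact 1 give
$$
\sum_{j\in J_k}\mu_j\log^+(tu_j)\le s_k\log(1+t)\le s_kt .
$$
Taking $t=e/r$, we see that the indices $j\in J_k$ with $u_j>r$ have total weight at most $es_k/r$. Consequently
$$
\sum_{j\in J_k}\mu_ju_j^{1/2}\le s_k\int_0^\infty\min(1,e/r^2)\,dr=2\sqrt e\,s_k .
$$
Put $b_j=2^{-k-2}|y_j|$ for $j\in J_k$. Then $Q(x)\le4\sqrt e\sum_k2^{-3k/2}\le11$, and \eqref{Q} follows by homogeneity.

Let $Y=\sum_k2^{-k-2}\zeta_kx_k$, where the $\zeta_k$ are independent and uniformly distributed on $\T$. Then $\|Y\|\le1$. For $j\in J_k$ we have $\psi_j(Y)=2^{-k-2}\zeta_ky_j+W$, where $W$ is independent of $\zeta_k$ and has a rotation invariant distribution. By Fact 1, deleting $W$ does not increase the expectation in \eqref{Y}. A second application of Fact 1 proves \eqref{Y}.
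\end{proof}

The function $Q$ is subadditive, so it is continuous by \eqref{Q}. In fact it is controlled by an integral norm.

\begin{lemma}\label{control}
There are an absolute constant $C_1$ and a probability $\sigma$ on $K$ such that $Q(x)\le C_1\|x\|_{L^4(\sigma)}^{1/2}$ for all $x\in X$.
\end{lemma}

\begin{proof}
It suffices to treat each finite partial sum $Q'$ of $Q$, since we may then take a weak$^*$ cluster point of the resulting probabilities. Let $L$ be the least constant such that $Q'\le L\|\cdot\|_{L^4(\sigma)}^{1/2}$ for some probability $\sigma$. It is positive. It is finite because each $\psi_j$ is represented by a measure on $K$, and it is attained by weak$^*$ compactness. Take $\sigma$ attaining it, and take $\tau$ from Lemma \ref{trunc}.

If $\|h\|_{L^8(\tau)}\le1$, then $\int(|h|-\rho)_+^4\,d\tau\le\rho^{-4}$. We use $Q'(h)\le Q'(g)+Q'(h-g)$ for $g\in G(h,\rho)$, together with \eqref{Q} and \eqref{T}, to get
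$$
Q'(h)\le22\rho^{1/2}+2L\rho^{-1/2}.
$$
With $\rho=L$ and homogeneity, this gives
\begin{equation}\label{L8}
Q'(h)\le24L^{1/2}\|h\|_{L^8(\tau)}^{1/2}\qquad(h\in X).
\end{equation}

Let $x_1,\dots,x_n\in X$ and let $r_i$ be independent random signs. In the following, $c$ denotes absolute constants and $j$ runs over the indices occurring in $Q'$. By Minkowski's inequality, Khintchine's inequality, \eqref{L8} and Khintchine's inequality again,
\begin{align*}
\Big(\sum_iQ'(x_i)^4\Big)^{1/4}
&\le\sum_j\mu_j\Big(\sum_i\frac{|\psi_j(x_i)|^2}{b_j^2}\Big)^{1/4}
\le c\,\E\, Q'\Big(\sum_ir_ix_i\Big)\\
&\le cL^{1/2}\Big(\max_K\sum_i|x_i|^2\Big)^{1/4}.
\end{align*}
Since $tQ'(x)^4=Q'(\sqrt t\,x)^4$, Fact 3 gives a probability $\nu$ with
$$
Q'(x)^4\le cL^2\int|x|^2\,d\nu\le cL^2\|x\|_{L^4(\nu)}^2\qquad(x\in X).
$$
The minimality of $L$ implies $L^4\le cL^2$.
\end{proof}

The function that we shall maximize is
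$$
\Phi(f):=\sum_j\mu_j\log\frac{|\psi_j(f)-c_j|}{b_j+|c_j|},\qquad f\in X .
$$

\begin{lemma}\label{potential}
\begin{itemize}
\item[(i)] $\Phi:X\to[-\infty,\infty[$ is well defined and upper semicontinuous, and $\Phi\le Q$.
\item[(ii)] There is $f$ with $\|f\|\le1$ and $\Phi(f)\ge-\log2$.
\item[(iii)] For all $f,d\in X$ and $t>0$ there is $y\in X$ with $\|y\|\le t$ and
$$
\Phi(f-d+y)\ge\Phi(f)-t^{-1/2}Q(d).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $\log(1+s)\le\sqrt s$, each term of $\Phi$ is at most the corresponding term of $Q$. Thus $Q-\Phi$ is a sum of non-negative lower semicontinuous functions, which gives (i). The same bound justifies termwise integration of $\Phi$ over bounded sets, here and below.

By \eqref{Y} we have $\E\Phi(Y)\ge-\log2$, and (ii) follows. For (iii), put $u_j=\psi_j(f)-c_j$ and note that
$$
|u_j|\le\max\big(|u_j-\psi_j(d)|,tb_j\big)\Big(1+\frac{|\psi_j(d)|}{tb_j}\Big).
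$$
Hence \eqref{Y} yields $\E\Phi(f-d+tY)\ge\Phi(f)-t^{-1/2}Q(d)$. Take for $y$ a suitable value of $tY$.
\end{proof}

Part (iii) is a substitute for continuity. Although $\Phi$ equals $-\infty$ on hyperplanes, an error which is small in $L^4(\sigma)$ can be repaired by a perturbation which is small in norm. We can now prove our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be $A(\D)$, $H^\infty$ or a space $C(K)$. For every sequence $(\psi_j)$ in $X^*$, every sequence $(c_j)$ in $\C$ and every non-negative $a=(a_j)\in\ell^2$, there is $f\in X$ such that
$$
\|f\|\le C\|a\|_2\qquad\text{and}\qquad|\psi_j(f)-c_j|\ge a_j\|\psi_j\|\quad\text{for all }j.
$$
\end{theorem}

\begin{proof}
Discard the indices with $a_j\psi_j=0$. If none remain, take $f=0$. Otherwise divide $\psi_j$ and $c_j$ by $\|\psi_j\|$ and put $\mu_j=a_j^2/\|a\|_2^2$. We shall find an absolute constant $R$ and, for arbitrary centres $c_j$, a function $f\in X$ with
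\begin{equation}\label{reduced}
\|f\|\le10R,\qquad|\psi_j(f)-c_j|\ge e^{-1}\sqrt{\mu_j}\quad\text{for all }j.
\end{equation}
Applying this to the centres $c_j/(e\|a\|_2)$ and multiplying by $e\|a\|_2$ gives the theorem with $C=10eR$.

Take $\sigma$ and $C_1$ from Lemma \ref{control}, and let $C_2=\sup_{s\ge0}(C_1s^{1/2}-s^2/8)$. Fix $0<\eps<1$ so small that
\begin{equation}\label{eps}
16(220+2C_1)\,k\,256^{k+1}\eps^{4k}\le1\qquad(k\ge1).
\end{equation}
For $k\ge0$ put
$$
q_k=4\cdot32^k,\qquad\lambda_k=\tfrac18\,64^{-k},\qquad\rho_k=2^{-k}R,\qquad\delta_k=\lambda_k\rho_k^2\eps^{2k},
$$
where the absolute constant $R\ge1$ is so large that $\delta_1\ge C_2+1$. Observe that $\sum_k\lambda_kq_k=1$ and $\sum_k5\rho_k=10R$. The argument has three steps.

\medskip
\noindent\textbf{Step 1.} \textit{There are $f_k\in X$ and probabilities $\tau_k$, $k\ge0$, with $f_0=0$ and $\|f_{k+1}-f_k\|\le5\rho_k$, such that, with the notation}
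$$
N_i=\|\cdot\|_{L^{q_i}(\tau_i)},\qquad F_k(x)=\Phi(x)-\sum_{i=0}^{k-1}\lambda_iN_i(x-f_i)^2,
$$
\textit{we have}
\begin{equation}\label{almost}
F_k(f_k)\ge\sup_XF_k-\delta_k\qquad(k\ge1).
\end{equation}

Let $\tau_0=\sigma$. By Lemmas \ref{control} and \ref{potential}(i), $F_1\le C_2$, and hence $F_k\le C_2$ for all later $k$. Take $f_1$ from Lemma \ref{potential}(ii). Then $F_1(f_1)\ge-1$, so \eqref{almost} holds for $k=1$.

Suppose that $f_0,\dots,f_k$ and $\tau_0,\dots,\tau_{k-1}$ have been chosen, $k\ge1$. Let $\tau_k$ be the probability which Lemma \ref{trunc} associates with $k^{-1}\sum_{i<k}\tau_i$. This defines $F_{k+1}$, and $F_{k+1}(f_k)=F_k(f_k)$. Choose $h\in X$ with
\begin{equation}\label{h}
F_{k+1}(f_k+h)\ge\max\Big(F_k(f_k),\ \sup_XF_{k+1}-\tfrac12\delta_{k+1}\Big).
\end{equation}
By \eqref{almost},
$$
\lambda_kN_k(h)^2=F_k(f_k+h)-F_{k+1}(f_k+h)\le\delta_k ,
$$
that is, $N_k(h)\le\rho_k\eps^k$. It follows that
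$$
\int(|h|-\rho_k)_+^4\,d\tau_k\le\rho_k^{4-q_k}N_k(h)^{q_k}\le\rho_k^4\eps^{kq_k}.
$$
Lemma \ref{trunc} gives $g\in X$ with $|g|\le\min(|h|,4\rho_k)$ such that $d=h-g$ satisfies
\begin{equation}\label{d}
\int|d|^4\,d\tau_i\le100\,k\,\rho_k^4\,\eps^{kq_k}\qquad(0\le i<k).
\end{equation}
Apply Lemma \ref{potential}(iii) to $f_k+h$, $d$ and $t=\rho_k\eps^{8k}$. With the resulting $y$, define
$$
f_{k+1}=f_k+g+y .
$$
Then $\|f_{k+1}-f_k\|\le5\rho_k$. By Lemma \ref{control}, by \eqref{d} for $i=0$, and since $q_k\ge128$,
\begin{equation}\label{loss1}
\Phi(f_k+h)-\Phi(f_{k+1})\le C_1(100k)^{1/8}\eps^{kq_k/8-4k}\le2C_1k\,\eps^{8k}.
\end{equation}

It remains to compare the penalties. Fix $i\le k$ and write $u=f_{k+1}-f_i$ and $u'=f_k+h-f_i$, so that $\|u\|\le10R$. We claim that
\begin{equation}\label{N}
N_i(u)\le N_i(u')+11Rk\,\eps^{8k}.
\end{equation}
For $i=k$ this follows from $|u|=|g+y|\le|h|+t$. For $i<k$ we have $u=u'-d+y$ and $|u|\le10R$, whence
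$$
|u|\le|u'|+\min(|d|,10R)+t .
$$
By \eqref{d},
$$
\int\min(|d|,10R)^{q_i}\,d\tau_i\le(10R)^{q_i-4}\int|d|^4\,d\tau_i\le k\,(10R)^{q_i}\eps^{kq_k}.
$$
As $q_k/q_i\ge32$, this proves \eqref{N}. Since $N_i(u)\le10R$, we deduce from \eqref{N} that
$$
N_i(u)^2-N_i(u')^2\le220R^2k\,\eps^{8k}.
$$
We multiply by $\lambda_i$, sum over $i\le k$, and add \eqref{loss1}. Using $\eps^{8k}\le\eps^{4k}\eps^{2k+2}$ and \eqref{eps}, we obtain
\begin{align*}
F_{k+1}(f_k+h)-F_{k+1}(f_{k+1})&\le(220+2C_1)R^2k\,\eps^{8k}\\
&\le\tfrac1{16}\,256^{-k-1}R^2\eps^{2k+2}=\tfrac12\delta_{k+1}.
\end{align*}
Together with \eqref{h}, this is \eqref{almost} for $k+1$.

\medskip
\noindent\textbf{Step 2.} \textit{The limit $f=\lim_kf_k$ satisfies $\|f\|\le10R$, $\Phi(f)>-\infty$ and}
\begin{equation}\label{mean}
\int_\T\Phi(f+\zeta x)\,dm(\zeta)\le\Phi(f)+\|x\|^2\qquad(x\in X).
\end{equation}

The limit exists in norm, and $\|f\|\le10R$, by Step 1. Put $P(x)=\sum_{i\ge0}\lambda_iN_i(x-f_i)^2$. For every $x\in X$ and $k\ge1$,
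$$
\Phi(x)-P(x)\le F_k(x)\le F_k(f_k)+\delta_k .
$$
By dominated convergence, $\sum_{i<k}\lambda_iN_i(f_k-f_i)^2\to P(f)$. Since $\Phi$ is upper semicontinuous, it follows that $f$ maximizes $\Phi-P$ on $X$. In particular $\Phi(f)$ is finite. By Fact 2,
$$
\int_\T P(f+\zeta x)\,dm(\zeta)\le P(f)+\sum_i\lambda_iq_i\|x\|^2=P(f)+\|x\|^2 ,
$$
and \eqref{mean} follows.

\medskip
\noindent\textbf{Step 3.} \textit{The function $f$ satisfies \eqref{reduced}.}

Since $\Phi(f)$ is finite, $\psi_j(f)\ne c_j$ for all $j$. By Fact 1, inequality \eqref{mean} says that
$$
\sum_j\mu_j\log^+\frac{|\psi_j(x)|}{|\psi_j(f)-c_j|}\le\|x\|^2\qquad(x\in X).
$$
Keep only the term with index $j$ and take the supremum over $\|x\|\le\sqrt{\mu_j}$. The result is $\sqrt{\mu_j}\le e\,|\psi_j(f)-c_j|$.
\end{proof}

\begin{remark}\label{iso}
(1) The proof applies to every closed subspace of a space $C(K)$ which satisfies the conclusion of Lemma \ref{trunc}.

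(2) The theorem passes to any space isomorphic to $X$. If $T$ is the isomorphism, the constant becomes $C\|T\|\,\|T^{-1}\|$.

(3) In geometric terms, if countably many complex planks $\{f:|\psi_j(f)-c_j|<a_j\}$, $\|\psi_j\|=1$, cover the unit ball of $A(\D)$ or $H^\infty$, then $\sum_ja_j^2\ge C^{-2}$.
\end{remark}

Theorem \ref{main} and Proposition \ref{first} have the following consequence.

\begin{corollary}\label{hull}
Let $X$ be isomorphic to $A(\D)$, $H^\infty$ or a space $C(K)$, and let $\Psi$ be a sequence in $X^*$. Then $\ell^2\subset S_\Psi(X)$ if and only if $\inf_j\|\psi_j\|>0$. Moreover, $S_\Psi(X)=\ell^2$ if and only if in addition $\Psi$ is Besselian.
\end{corollary}

\section{Examples.}\label{sec3}

We now apply the theorem to weighted spaces and to concrete functionals. Lusky \cite[Theorem 1.1]{L} proved that, for every weight $v$, the space $H_v^\infty(\C)$ is isomorphic either to $\ell^\infty$ or to $H^\infty$. The first case occurs exactly under his condition (B), which is used in \cite{BT}. Our result covers both cases.

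\begin{theorem}\label{weighted}
For every weight $v$, the conclusion of Theorem \ref{main} holds in $H_v^\infty(\C)$ with a constant depending only on $v$. If $X$ is $H_v^\infty(\C)$, $A(\D)$ or $H^\infty$, then
$$
\bigcap_\Psi S_\Psi(X)=\ell^2 ,
$$
where $\Psi$ runs over all sequences of functionals of norm one.
\end{theorem}

\begin{proof}
Since $\ell^\infty$ is a space $C(K)$, the first assertion follows from Lusky's theorem and Remark \ref{iso}(2). Hence the intersection contains $\ell^2$. The Fourier coefficients of non-negative index form a Besselian sequence of norm one functionals on $A(\D)$, $H^\infty$ and $L^\infty(\T)$. The last space is isomorphic to $\ell^\infty$ by Pe{\l}czy\'nski's theorem. Transporting this sequence to $X$ and normalizing it gives again a Besselian sequence, and Proposition \ref{first}(i) applies.
\end{proof}

In particular, we may use Taylor expansions at countably many centres at once. For any points $z_j\in\C$, any orders $n_j\ge0$ and any non-negative $a\in\ell^2$, there is $f\in H_v^\infty(\C)$ with $\|f\|_v\le C_v\|a\|_2$ and
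$$
|f^{(n_j)}(z_j)|\ge a_j\sup_{\|g\|_v\le1}|g^{(n_j)}(z_j)|\qquad\text{for all }j.
$$
For $v(r)=e^{-r}$, the functions $e^{\omega z}$, $\omega\in\T$, show that evaluation at $z_j$ has norm $e^{|z_j|}$. This gives the example in Section \ref{sec1}.

The next result is the analytic counterpart of Nazarov's theorem \cite{N}.

\begin{theorem}\label{ons}
Let $(\varphi_j)$ be an orthonormal sequence in $H^2$, and let $\psi_j(f)=\int f\overline{\varphi_j}\,dm$. The following are equivalent:
\begin{itemize}
\item[(i)] $S_\Psi(A(\D))=\ell^2$;
\item[(ii)] $S_\Psi(H^\infty)=\ell^2$;
\item[(iii)] $\inf_j\|\varphi_j\|_1>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Bessel's inequality, (i) implies (ii). Since $\|\psi_j\|\le\|\varphi_j\|_1$, Proposition \ref{first}(ii) shows that (ii) implies (iii).

Assume (iii), and represent $\psi_j\in A(\D)^*$ by a measure $\nu_j$ of the same norm. Then $\varphi_j$ is the Riesz projection of $\overline{\nu_j}$. Kolmogorov's theorem gives $\|\varphi_j\|_{1/2}\le c\|\psi_j\|$ with an absolute constant $c$. By H\"older's inequality,
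$$
\|\varphi_j\|_1^3\le\|\varphi_j\|_{1/2}\|\varphi_j\|_2^2\le c\|\psi_j\| .
$$
Now (i) follows from Corollary \ref{hull}.
\end{proof}

Plank theorems produce large orbits of operators, as observed by M\"uller and Vr\v{s}ovsk\'y \cite{MV}. In our spaces their argument works with the Hilbert space exponent.

\begin{corollary}
Let $X$ be $A(\D)$, $H^\infty$ or $H_v^\infty(\C)$, and let $T_j$ be non-zero bounded operators from $X$ into Banach spaces, with $\sum_j\|T_j\|^{-2}<\infty$. Then $\|T_jf\|\to\infty$ for a dense set of $f\in X$.
\end{corollary}

\begin{proof}
Choose functionals $\eta_j$ of norm one such that $\psi_j=\eta_j\circ T_j$ has norm at least $\|T_j\|/2$. There are $t_j>0$ with $t_j\to\infty$ such that $a_j=t_j/\|T_j\|$ has arbitrarily small $\ell^2$ norm. Given $f_0\in X$, apply \eqref{goal} with $c_j=-\psi_j(f_0)$. We obtain $f$ of arbitrarily small norm with $\|T_j(f_0+f)\|\ge t_j/2$ for all $j$.
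\end{proof}

\section{The space of multipliers $(\Psi(X),E)$.}\label{sec4}

We finish with multipliers. For sequence spaces $F$ and $E$, let $(F,E)$ be the set of sequences $(\xi_j)$ such that $(\xi_ju_j)\in E$ whenever $(u_j)\in F$. The space $E$ is \emph{solid} if it contains every sequence dominated in modulus by one of its elements. No topology on $E$ is assumed.

\begin{theorem}\label{mult}
Let $X$ be $A(\D)$, $H^\infty$ or $H_v^\infty(\C)$, let $\Psi$ be a sequence in $X^*$, and let $E$ be solid.
\begin{itemize}
\item[(i)] If $(\xi_j)\in(\Psi(X),E)$, then $(\xi_j\|\psi_j\|)\in(\ell^2,E)$.
\item[(ii)] If $\Psi$ is Besselian and $\inf_j\|\psi_j\|>0$, then $(\Psi(X),E)=(\ell^2,E)$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $a\in\ell^2$, Theorems \ref{main} and \ref{weighted} provide $f\in X$ with $|a_j|\,\|\psi_j\|\le|\psi_j(f)|$ for all $j$. Since $(\xi_j\psi_j(f))\in E$ and $E$ is solid, (i) follows. In (ii), one inclusion is a consequence of (i), and the other holds because $\Psi(X)\subset\ell^2$.
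\end{proof}

H\"older's inequality and its converse now give the following.

\begin{corollary}
Under the assumptions of Theorem \ref{mult}(ii), the space $(\Psi(X),\ell^p)$ equals $\ell^{2p/(2-p)}$ if $0<p<2$, and it equals $\ell^\infty$ if $2\le p\le\infty$. In particular this holds on $A(\D)$ and $H^\infty$ for every orthonormal sequence in $H^2$ whose $L^1$ norms are bounded below.
\end{corollary}

\begin{remark}
For $E=\ell^1$, Theorem \ref{mult}(i) recovers the Orlicz property of $A(\D)^*$, which is a consequence of Bourgain's cotype theorem \cite{Bo}. The same argument shows that \eqref{goal} can hold in a Banach space only if its dual has the Orlicz property. We do not know whether \eqref{goal} holds in every complex Banach space whose dual has cotype 2. Our method gives no information on the best constant $C$, and it does not extend Kislyakov's theorem to polydiscs of higher dimension.
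\end{remark}

\end{document}
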